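\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\Ep}{\mathbb{E}_p}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\vv}{\boldsymbol{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{open}{Open problem}

\title{A short proof of the shape theorem\\ for the orthant model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the half-orthant model on $\Z^d$, $d\ge2$, a step from $x$ to $x+e_i$ is always allowed, while steps to $x-e_i$ are allowed only from a random set of sites of density $1-p$. Holmes and Salisbury proved that for large $p$ the rescaled cluster of the origin converges to a deterministic convex cone. We give a short and elementary proof. We first keep only the paths that are bridges in the direction $(1,\dots,1)$. The height at which these first reach a line parallel to that direction is a stopping time, so subadditivity holds with independent summands. The argument extends to every $p$ at which the cluster is almost surely bounded below in that direction. This includes the range obtained by Beekenkamp, and requires no sharpness estimate.
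\end{abstract}

\section{The model and main results}

Let $d\ge 2$ and let $e_1,\dots,e_d$ be the standard basis of $\R^d$. Write $o$ for the origin and $\vv=e_1+\dots+e_d$. The \emph{height} of $x\in\R^d$ is $h(x)=x\cdot\vv$. Inequalities between vectors and the integer part $\fl{x}$ are understood coordinatewise. We use the norm $\|x\|=\max_i|x_i|$ and the real cubes $O_r=[-r,r]^d$.

Declare each site of $\Z^d$ \emph{full} with probability $1-p$, independently of the others, and let $\Pp$ be the resulting law. In the \emph{half-orthant model}, every site $x$ has arrows to $x+e_1,\dots,x+e_d$, and a full site also has arrows to $x-e_1,\dots,x-e_d$. We call these \emph{positive} and \emph{negative} steps. A \emph{path} is a finite sequence of sites that follows the arrows. It may have length zero and need not be self-avoiding. The forward cluster $\mc C_x$ is the set of endpoints of paths from $x$, and the backward cluster is $\mc B_y=\{x:y\in\mc C_x\}$.

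Our purpose is to give a short proof of the shape theorem for $\mc C_o$ due to Holmes and Salisbury \cite{shape}. As in their work, we get independence by confining paths to slabs, and then remove the confinement. Most of the effort in \cite{shape} goes into the removal. We use slabs with a different orientation and a random width, for which the removal takes one paragraph. The two arguments are compared at the end of Section \ref{sec:main}.

The \emph{orthant model} is obtained by deleting the positive arrows at the full sites. It is one of the degenerate random environments introduced in \cite{DRE}. For $p\in[\frac12,1)$, adding $\Z_+e_1$ to its forward cluster almost surely gives the half-orthant cluster \cite{phase}, so a shape theorem for the latter describes the outer boundary of the former. From now on we consider only the half-orthant model. The following result of \cite{phase} is quoted for context and is not used below.

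\begin{theoremC}
For some $p_c\in(0,1)$, almost surely $\mc C_o=\Z^d$ when $p<p_c$, and almost surely $\mc C_o\ne\Z^d$ when $p>p_c$.
\end{theoremC}

The position of the boundary of $\mc C_o$ is recorded by
\[
\beta_n(u)=\inf\{k\in\Z: nu+k\vv\in\mc C_o\},\qquad u\in\Z^d,\ n\in\N.
\]
Here is Theorem 1 of \cite{shape}, with an explicit value of $p_1$.

\begin{theorem}\label{thm:shape}
Let $d\ge2$ and $p>p_1:=1-(2d)^{-2}$. There is a deterministic function $\gamma:\R^d\to\R$ with the following properties.
\begin{enumerate}
\item[\emph{(a)}] $\Pp$-a.s., $\beta_n(u)/n\to\gamma(u)$ for every $u\in\Z^d$.
\item[\emph{(b)}] For $u,w\in\Z^d$ and $r\in\Z_+$,
\[
\gamma(u+w)\le\gamma(u)+\gamma(w),\qquad \gamma(ru)=r\gamma(u),\qquad \gamma(u+r\vv)=\gamma(u)-r.
\]
Permuting the coordinates of $u$ does not change $\gamma(u)$. If $h(u)\le0$ then $\gamma(u)\ge0$, and if $u\ge o$ then $\gamma(u)\le0$.
\item[\emph{(c)}] $\gamma$ is Lipschitz, and \emph{(b)} remains true for $u,w\in\R^d$ and real $r\ge0$.
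\item[\emph{(d)}] $C=\{z\in\R^d:\gamma(z)\le0\}$ is a closed convex cone, invariant under permutations of the coordinates, and $[0,\infty)^d\subset C\subset\{z:h(z)\ge0\}$.
\item[\emph{(e)}] Given $\epsilon>0$ and $r<\infty$, $\Pp$-a.s.\ for all large $n$,
\[
O_r\cap\tfrac1n\mc C_o\subset O_\epsilon+C\qquad\text{and}\qquad O_r\cap C\subset O_\epsilon+\tfrac1n\mc C_o.
\]
\end{enumerate}
\end{theorem}

Beekenkamp \cite{Bee} enlarged the range of $p$. Let $\tilde p_c(\eta)$ be the infimum of those $p$ for which $\mc C_o$ almost surely lies in some translate of the cone $\{x:h(x)\ge\eta\|x\|_1\}$. He proved a sharp threshold theorem at $\tilde p_c(\eta)$ using the OSSS inequality. Inserting it into the proof in \cite{shape}, he obtained the shape theorem for $p>\lim_{\eta\downarrow0}\tilde p_c(\eta)$, and he raised the question of reaching all $p>\tilde p_c(0)$. Our proof uses the size of $p$ in only one lemma, and a qualitative hypothesis can take its place.

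\begin{corollary}\label{cor:range}
Statements \emph{(a)--(e)} hold for every $p$ such that
\begin{equation}\label{eq:H}
\Pp\Big(\inf_{x\in\mc C_o}h(x)>-\infty\Big)=1.
\end{equation}
In particular, they hold for all $p>\tilde p_c(0)$.
\end{corollary}

We do not settle the question from \cite{shape} of whether the theorem holds for all $p>p_c$. Corollary \ref{cor:range} reduces it to the following problem, which is suggested in \cite{Bee}.

\begin{open}
Does \eqref{eq:H} hold for every $p>p_c$?
\end{open}

A shape theorem for the backward cluster is stated in \cite{shape} for large $p$, with the proof omitted. We deduce it by a reflection.

\begin{corollary}\label{cor:back}
Assume \eqref{eq:H}. Then $\Pp$-a.s., for every $u\in\Z^d$,
\[
\tfrac1n\sup\{k\in\Z:nu+k\vv\in\mc B_o\}\to-\gamma(-u).
\]
Moreover, \emph{(e)} holds with $\mc B_o$ and $-C$ in place of $\mc C_o$ and $C$.
\end{corollary}

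Section \ref{sec:main} derives Theorem \ref{thm:shape} from four lemmas, which are proved in Section \ref{sec:lemmas}. The only results quoted there are Fekete's lemma and the Borel--Cantelli lemma. Section \ref{sec:cor} treats the corollaries, and is not needed for the theorem.

\section{Proof of Theorem \ref{thm:shape}}\label{sec:main}

We begin by bounding how far a path can drop below its starting point or rise above its endpoint. Set
\[
M=-\inf_{x\in\mc C_o}h(x),\qquad H_y=\sup_{x\in\mc B_y}h(x)-h(y)\quad(y\in\Z^d).
\]
These take values in $\Z_+\cup\{\infty\}$, and every path from $o$ to $y$ has all its heights in $[-M,h(y)+H_y]$.

\begin{lemma}\label{lem:count}
If $p>p_1$ then
\begin{equation}\label{eq:conf}
\Pp\text{-a.s.,}\qquad M<\infty\quad\text{and}\quad\frac1R\max_{\|y\|\le R}H_y\to0\ \text{ as }R\to\infty.
\end{equation}
\end{lemma}

Call a path $z_0,\dots,z_n$ a \emph{bridge} if
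\[
h(z_0)\le h(z_j)<h(z_n)\qquad\text{for }0\le j<n,
\]
and let $\mc D_x\subset\mc C_x$ be the set of endpoints of bridges from $x$. Call $A\subset\Z^d$ \emph{increasing} if $A+e_i\subset A$ for every $i$. Clearly $\mc C_x$ is increasing. A path of length zero is a bridge, as is a single positive step, and as is the concatenation of two bridges. Also, a bridge uses no arrow out of its final site. Hence:
\begin{itemize}
\item[(B1)] $\mc D_x$ is increasing, contains $x$, and has no site of height less than $h(x)$.
\item[(B2)] If $y\in\mc D_x$ then $\mc D_y\subset\mc D_x$.
\item[(B3)] The event $\{y\in\mc D_x\}$ depends only on the sites with heights in $[h(x),h(y))$.
\end{itemize}

For $u\in\R^d$ and $x\in\Z^d$ define
\begin{align*}
\beta(u)&=\inf\{t\in\R:\fl{u+t\vv}\in\mc C_o\},\\
b_x(u)&=\inf\{t\in\R:x+\fl{u+t\vv}\in\mc D_x\},
\end{align*}
and write $b=b_o$. Then $\beta\le b$, each $b_x$ has the law of $b$, and $\beta_n(u)=\beta(nu)$ for $u\in\Z^d$. The clusters are increasing sets, and $t\mapsto\fl{u+t\vv}$ is a nondecreasing right-continuous step function. Therefore, for $t\in\R$,
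\begin{equation}\label{eq:iff}
\begin{aligned}
\beta(u)\le t&\iff\fl{u+t\vv}\in\mc C_o,\\
b_x(u)\le t&\iff x+\fl{u+t\vv}\in\mc D_x.
\end{aligned}
\end{equation}
For $u,w\in\R^d$ and $r\in\R$ we have the deterministic relations
\begin{equation}\label{eq:det}
\begin{gathered}
-h(u)/d\le b(u)\le-\min_i u_i,\qquad b(u+r\vv)=b(u)-r,\\
|b(u)-b(w)|\le\|u-w\|.
\end{gathered}
\end{equation}
The first comes from (B1) and the second from the definition. The third holds because $b$ is nonincreasing in each coordinate and $u\le w+\|u-w\|\vv$. In particular $|b(u)|\le\|u\|$.

The next lemma is the key to the proof. It and Lemma \ref{lem:bridge} hold for every $p\in[0,1]$.

\begin{lemma}\label{lem:renew}
For $u,w\in\R^d$ there is a random variable $b'$, independent of $b(u)$ and distributed as $b(w)$, such that $b(u+w)\le b(u)+b'$.
\end{lemma}

A second moment computation turns this into a shape theorem for bridges.

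\begin{lemma}\label{lem:bridge}
The limit $\gamma(u)=\lim_{t\to\infty}t^{-1}\Ep[b(tu)]$ exists for every $u\in\R^d$. The function $\gamma$ is subadditive, positively homogeneous and invariant under permutations of the coordinates, and \eqref{eq:det} holds with $\gamma$ in place of $b$. Moreover, $\Pp$-a.s.,
\[
\frac1R\sup_{u\in O_R}|b(u)-\gamma(u)|\to0\qquad\text{as }R\to\infty.
\]
\end{lemma}

Under \eqref{eq:conf}, any path from $o$ becomes a bridge after a short extension at each end. This gives the last lemma.

\begin{lemma}\label{lem:compare}
If \eqref{eq:conf} holds then, $\Pp$-a.s.,
\begin{equation}\label{eq:unif}
\frac1R\sup_{u\in O_R}|\beta(u)-\gamma(u)|\to0\qquad\text{as }R\to\infty.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Take $\gamma$ from Lemma \ref{lem:bridge}. By Lemmas \ref{lem:count} and \ref{lem:compare}, we may work on the event \eqref{eq:unif}.

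\smallskip\noindent{\bf (a):} By \eqref{eq:unif}, $n^{-1}\beta_n(u)-\gamma(u)=n^{-1}(\beta(nu)-\gamma(nu))\to0$.

\smallskip\noindent{\bf (b) and (c):} These are contained in Lemma \ref{lem:bridge}. The two statements about signs follow from $-h(u)/d\le\gamma(u)\le-\min_iu_i$.

\smallskip\noindent{\bf (d):} $C$ is closed because $\gamma$ is continuous. It is a convex cone because $\gamma$ is subadditive and positively homogeneous. Its symmetry comes from that of $\gamma$, and the inclusions come from the two bounds just quoted.

\smallskip\noindent{\bf (e):} For all large $n$ we have $\epsilon n\ge1$ and, by \eqref{eq:unif},
\[
|\beta(nz)-n\gamma(z)|\le\epsilon n\qquad\text{for every }z\in O_r.
\]
If $z\in O_r\cap\frac1n\mc C_o$ then $\beta(nz)\le0$, so $\gamma(z+\epsilon\vv)=\gamma(z)-\epsilon\le0$. Thus $z\in O_\epsilon+C$. If $z\in O_r\cap C$ then $\beta(nz)\le\epsilon n$, so $y=\fl{nz+\epsilon n\vv}\in\mc C_o$ by \eqref{eq:iff}. The coordinates of $y-nz$ lie in $[0,\epsilon n]$, so $z\in O_\epsilon+\frac1n\mc C_o$.
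\end{proof}

The slabs in \cite{shape} are parallel to $\vv$, and Liggett's subadditive ergodic theorem \cite{Lig} is applied to the confined paths. Unconfined paths are only shown to stay within a distance of order $n$ of such a slab. Its two walls are then removed by means of two intermediate processes, a large deviation bound, a second path count and a reworking of Liggett's proof. The slab also depends on $u$, so subadditivity of $\gamma$ needs its own case analysis. Our slabs are perpendicular to $\vv$, so one family serves every $u$, and paths leave them by only $o(n)$. The upper wall now moves with the quantity being minimised. This does no harm, because its height is a stopping time.

The individual tools are classical. Bridges are borrowed from the work of Hammersley and Welsh \cite{HW} on self-avoiding walks. The dyadic variance argument in Lemma \ref{lem:bridge} is that of the Kesten--Hammersley lemma \cite{Kes,Ham}. The path count in Lemma \ref{lem:count} is a simple case of the one in \cite[Theorem 4.2]{DRE} and \cite[Lemma 1]{shape}. What we add is the choice of $b$, with its renewal property and its comparison with $\beta$.

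\section{Proofs of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $\rho=2d\sqrt{1-p}<1$ and $m\ge1$. Suppose that $M\ge m$ or $H_o\ge m$. Erasing loops, we find a self-avoiding path that starts or ends at $o$ and loses at least $m$ in height. Its length $n$ is at least $m$, and at least $n/2$ of its steps are negative. These steps leave from distinct sites, all of which must be full. There are at most $2(2d)^n$ nearest-neighbour walks of length $n$ that start or end at $o$, so
\[
\Pp(M\ge m\text{ or }H_o\ge m)\le\sum_{n\ge m}2(2d)^n(1-p)^{n/2}=\frac{2\rho^m}{1-\rho}.
\]
Each $H_y$ has the law of $H_o$. Hence $M$ and all the $H_y$ are a.s.\ finite, and $\sum_{y\in\Z^d}\Pp(H_y>\|y\|^{1/2})<\infty$. By Borel--Cantelli, a.s.\ $H_y\le\|y\|^{1/2}$ for all but finitely many $y$. This gives \eqref{eq:conf}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:renew}]
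Put $Z=\fl{u+b(u)\vv}$ and $b'=b_Z(w)$. By \eqref{eq:iff}, $Z\in\mc D_o$ and $Z+\fl{w+b'\vv}\in\mc D_Z$. By (B2), the latter site lies in $\mc D_o$. Since
\[
Z+\fl{w+b'\vv}\le\fl{u+w+(b(u)+b')\vv}
\]
and $\mc D_o$ is increasing, we get $b(u+w)\le b(u)+b'$.

The variable $b(u)$ takes only countably many values, because it is a jump point of $t\mapsto\fl{u+t\vv}$. Fix such a value $t$ and let $z=\fl{u+t\vv}$. For $s\le t$ we have $h(\fl{u+s\vv})\le h(z)$. So by \eqref{eq:iff} and (B3), the event $\{b(u)\le s\}$ depends only on sites of height less than $h(z)$. The same is therefore true of $\{b(u)=t\}$. On this event $b'=b_z(w)$, and by (B3), $b_z(w)$ depends only on sites of height at least $h(z)$. Thus, for every Borel set $I\subset\R$,
\[
\Pp(b(u)=t,\ b'\in I)=\Pp(b(u)=t)\,\Pp(b_z(w)\in I)=\Pp(b(u)=t)\,\Pp(b(w)\in I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bridge}]
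The function $g(u)=\Ep[b(u)]$ satisfies \eqref{eq:det}, is invariant under permutations of the coordinates, and is subadditive by Lemma \ref{lem:renew}. By Fekete's lemma and the bound $|g(u)|\le\|u\|$, the sequence $g(nu)/n$ has a finite limit $\gamma(u)$. Since $g$ is Lipschitz, $g(tu)/t\to\gamma(u)$ also as $t\to\infty$ through the reals. It follows that $\gamma(ru)=r\gamma(u)$ for $r\ge0$. Subadditivity, symmetry and \eqref{eq:det} pass from $g$ to $\gamma$ in the limit.

Let $f_k(u)=2^{-k}b(2^ku)$. Fix $u$ and set $X_k=f_k(u)+h(u)/d$. By \eqref{eq:det}, $X_k$ is bounded and nonnegative. Lemma \ref{lem:renew}, with both vectors equal to $2^ku$, gives an independent copy $X_k'$ of $X_k$ such that
\[
0\le X_{k+1}\le\tfrac12(X_k+X_k').
\]
Squaring and taking expectations,
\[
\Ep[X_{k+1}^2]\le\tfrac12\Ep[X_k^2]+\tfrac12\Ep[X_k]^2=\Ep[X_k^2]-\tfrac12\Var X_k.
\]
This telescopes to $\sum_{k\ge0}\Var X_k\le2\Ep[X_0^2]<\infty$. Hence $\sum_k(X_k-\Ep[X_k])^2$ is a.s.\ finite, and so $f_k(u)-\Ep[f_k(u)]\to0$ a.s. That is, $f_k(u)\to\gamma(u)$ a.s.

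Almost surely this convergence holds for all $u\in\Q^d$ at once. Since $\gamma$ and all the $f_k$ are $1$-Lipschitz, it is then uniform on $O_1$. Finally, if $2^{k-1}<R\le2^k$, homogeneity of $\gamma$ gives
\[
\frac1R\sup_{O_R}|b-\gamma|\le2\sup_{O_1}|f_k-\gamma|,
\]
and the right side tends to $0$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Almost surely, the properties in \eqref{eq:conf} hold and the convergence in Lemma \ref{lem:bridge} holds for each of the countably many functions $b_x$. Fix such an environment and let $x=-M\vv$.

Let $u\in O_R$. Then $-(M+h(u))/d\le\beta(u)\le b(u)$, so $|\beta(u)|\le R+M$. The site $y=\fl{u+\beta(u)\vv}$ therefore has $\|y\|\le2R+M+1$, and it lies in $\mc C_o$ by \eqref{eq:iff}. Travel from $x$ to $o$ by positive steps, then along any path from $o$ to $y$, and then by positive steps to $y'=y+(H_y+1)\vv$. The middle part has its heights in $[-M,h(y)+H_y]\subset[h(x),h(y'))$, and the height increases strictly along the other two parts. So the whole path is a bridge, and $y'\in\mc D_x$. Since
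\[
y'=x+\fl{u+(\beta(u)+M+H_y+1)\vv},
\]
we conclude from \eqref{eq:iff} that
\[
b_x(u)-M-H_y-1\le\beta(u)\le b(u).
\]
The site $x$ does not depend on $u$ or $R$. By Lemma \ref{lem:bridge} and \eqref{eq:conf}, both bounds are $\gamma(u)+o(R)$, uniformly over $u\in O_R$.
\end{proof}

\section{Proofs of Corollaries}\label{sec:cor}

In the \emph{reflected environment}, a site $z$ is full exactly when $-z$ is full in the original one. This environment also has law $\Pp$. Write $\tilde{\mc C}_x$ for its forward clusters.

\begin{lemma}\label{lem:reflect}
If $y\in\mc C_x$ then $-x\in\tilde{\mc C}_{-y-\vv}$.
\end{lemma}

\begin{proof}
Take a path from $x$ to $y$. If it has no negative step then $-y-\vv\le-x$, and we are done. Otherwise, let its negative steps be from $z_j$ to $z_j-e_{i_j}$, for $j=1,\dots,m$ in order. Then $x\le z_1$, $z_j-e_{i_j}\le z_{j+1}$ for $j<m$, and $z_m-e_{i_m}\le y$. Rearranging,
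\[
-y-\vv\le-z_m,\qquad-z_{j+1}-e_{i_j}\le-z_j\quad(j<m),\qquad-z_1\le-x.
\]
Every $-z_j$ is full in the reflected environment. That environment therefore contains a path from $-y-\vv$ through $-z_m,\dots,-z_1$ to $-x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
The bound $p>p_1$ was used only to obtain \eqref{eq:conf}, so it suffices to derive \eqref{eq:conf} from \eqref{eq:H}. Hypothesis \eqref{eq:H} says that $M<\infty$ a.s. Lemma \ref{lem:reflect} gives $-\mc B_o\subset\tilde{\mc C}_{-\vv}$, so \eqref{eq:H} also implies that $H_o<\infty$ a.s.

The rest is a density argument of a kind familiar from first passage percolation. Given $\epsilon\in(0,1)$, choose $K$ with $\Pp(H_o>K)<(\epsilon/4)^d$, and call a site $z$ \emph{bad} if $H_z>K$. We apply the pointwise ergodic theorem for $\Z^d$ \cite[Chapter 6]{Kre}: for a bounded measurable function of an i.i.d.\ field, the averages of its translates over centred cubes converge a.s.\ to its mean. Thus a.s., for all large $R$, the cube $O_{2R}$ contains fewer than $(\epsilon R)^d$ bad sites. If $y$ is a site of $O_R$, then $y+[0,\epsilon R]^d$ lies in $O_{2R}$ and contains at least $(\epsilon R)^d$ sites. One of them, say $z$, is not bad. Since $y\le z$ we have $\mc B_y\subset\mc B_z$, and so
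\[
H_y\le H_z+h(z-y)\le K+d\epsilon R.
\]
Letting $\epsilon\downarrow0$ along a sequence proves \eqref{eq:conf}.

Finally, the probability in \eqref{eq:H} is nondecreasing in $p$, because $\mc C_o$ shrinks when full sites are made non-full. So \eqref{eq:H} holds for all $p>\tilde p_c(0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:back}]
Applying Lemma \ref{lem:reflect} to the reflected environment and to the original one gives
\[
\tilde{\mc C}_o+\vv\subset-\mc B_o\subset\tilde{\mc C}_{-\vv}.
\]
Each outer set is a fixed translate of a set with the law of $\mc C_o$. By the previous proof, \eqref{eq:unif} holds under \eqref{eq:H}. Hence it also holds when $\beta$ is defined using the increasing set $-\mc B_o$ in place of $\mc C_o$. The proofs of (a) and (e) then apply to $-\mc B_o$, and changing signs gives the result.
\end{proof}

\end{document}
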